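\documentclass{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fT}{\mathfrak T}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
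\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Class numbers of pure quartic fields]{On the Divisibility by 8 and 16 of Class Numbers of Pure Quartic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$, the $2$-class group of $\Q(\sqrt[4]{p})$ is cyclic, and Li and Xu found all $p$ for which its order is at most $2$. We find all $p$ for which the order is at most $4$, and all $p\equiv 3\bmod 4$ for which it is at most $8$. For $p\equiv 1\bmod 16$, the class number is divisible by $8$ exactly when $-4$ is a $16$th power modulo $p$ and the trace of a certain cyclotomic unit is $\pm2$ modulo $16$. For $p\equiv 15\bmod 32$, the class number is never divisible by $16$, and we determine the $2$-class group completely. It follows that this group has order exactly $8$ for a positive proportion of primes.
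\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, and let $h_K$ be the class number of the pure quartic field $K=\Q(\sqrt[4]{p})$. Parry \cite{Parry} proved that the $2$-class group of $K$ is cyclic, so this group is described by the single integer $\ord_2(h_K)$. The work of Parry, Lemmermeyer (see \cite{Monsky}) and Li and Xu \cite{LX} gives the following.
\begin{enumerate}
\item[(i)] $h_K$ is odd for $p=2$ and for $p\equiv\pm3\bmod 8$, and $2\parallel h_K$ for $p\equiv\pm7\bmod 16$.
\item[(ii)] For $p\equiv 1\bmod 16$, $h_K$ is even, and $4\mid h_K$ exactly when $\leg{2}{p}_4=1$ \cite[Theorem 1.1]{LX}.
\item[(iii)] For $p\equiv -1\bmod 16$, one always has $4\mid h_K$ \cite[Theorem 1.2]{LX}.
\end{enumerate}
In this paper we go one power of $2$ further in case (ii) and two powers further in case (iii). We begin with case (ii).

\begin{thm}\label{thm:plus}
Let $p\equiv 1\bmod 16$ be a prime. Let $F$ be the quartic subfield of $\Q(\zeta_p)$, and let $\eta$ be any unit of $F$ with $\N_{F/\Q}(\eta)=-1$. Then $8\mid h_K$ if and only if
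\[(-4)^{\frac{p-1}{16}}\equiv 1\bmod p\qquad\text{and}\qquad \Tr_{F/\Q}(\eta)\equiv\pm2\bmod 16.\]
\end{thm}

One can always take the cyclotomic unit $\eta=\prod_a \sin(2\pi ga/p)/\sin(2\pi a/p)$, where $g$ is a primitive root and $a$ runs over the quartic residues in $(0,p/2)$. For example, if $p=113$, then $(-4)^7\equiv1\bmod p$ and the trace is $\pm1058$, so $8\mid h_K$.

Now let $p\equiv-1\bmod 16$, and write $p=u^2-2v^2$ with positive integers $u,v$. The Jacobi symbol
\[(p)=\leg{2u}{v}\]
depends only on $p$ \cite[Lemma 4.1]{LX}. For half of these primes it determines the whole $2$-class group.

\begin{thm}\label{thm:15}
Let $p\equiv 15\bmod 32$ be a prime. Then $16\nmid h_K$. The $2$-class group of $K$ is $\Z/4\Z$ if $(p)=-1$, and $\Z/8\Z$ if $(p)=1$.
\end{thm}

This agrees with the computation in \cite{LX}: of the $4927$ primes $p\equiv15\bmod 32$ below $10^6$, there are $2416$ with $4\parallel h_K$, and all the other $2511$ have $8\parallel h_K$.

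For the other half, let $k=\Q(\sqrt{-p})$ and let $h$ be its class number. Write $2\co_k=\fq\fq'$ with $\fq=(2,\frac{1-\sqrt{-p}}{2})$, and let $\alpha$ be the generator of $\fq^h$ with $\alpha\equiv1\bmod\fq'^2$.

\begin{thm}\label{thm:31}
Let $p\equiv 31\bmod 32$ be a prime. If $(p)=-1$, then $4\parallel h_K$. If $(p)=1$, then $8\mid h_K$ and the equation
\[X^2-2\sqrt{-p}\,Y^2=\alpha Z^2\]
has a solution in $\co_k$ with $Z\equiv1\bmod 16$ and $X$ prime to $Z$. For any such solution,
\[16\mid h_K\iff\leg{X}{Z}_k=1,\]
where $\leg{\cdot}{\cdot}_k$ is the quadratic residue symbol of $k$.
\end{thm}

Li and Xu conjectured that $4\parallel h_K\iff(p)=-1$ for $p\equiv-1\bmod16$. We obtain this as an intermediate step (Proposition~\ref{prop:8}); the main content of Theorems~\ref{thm:15} and \ref{thm:31} concerns divisibility by $16$. When $x^4+py^4=2z^2$ has a solution in coprime integers, the criterion becomes very simple: $16\mid h_K$ if and only if $p\equiv31\bmod32$ and $16\mid z$ (Proposition~\ref{prop:famminus}).

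Combining these theorems with the distribution of $(p)$, due to Milovic \cite{Milovic} and Li and Xu, we get the following.

\begin{cor}\label{cor:density}
$(1)$ Among the primes $p\equiv15\bmod32$, those with $8\parallel h_K$ have relative density $\frac12$.

$(2)$ Among all primes, the lower and upper densities of $\{p:4\parallel h_K\}$ lie in $[\frac3{32},\frac18]$, and those of $\{p:8\parallel h_K\}$ lie in $[\frac1{32},\frac3{32}]$. The set $\{p:16\mid h_K\}$ has upper density at most $\frac1{16}$.
\end{cor}

Rational residue symbols now give the exact value of $\ord_2(h_K)$ for a set of primes of density $\frac{15}{16}$, compared with $\frac{13}{16}$ in (i)--(iii). We do not determine $\ord_2(h_K)$ for all the remaining primes. Nor can we prove that the trace condition in Theorem~\ref{thm:plus} or the symbol in Theorem~\ref{thm:31} is equidistributed, which is why part (2) gives only bounds.

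The conditions $(-4)^{(p-1)/16}\equiv1\bmod p$ and $p\equiv31\bmod32$ have a common source. An unramified cyclic extension of degree $8$ gives a cocycle over $\Q(\sqrt{\pm p})$. After a twist, this cocycle and its Galois conjugate take values in dual modules, and their cup product descends to a Brauer class over $\Q$. Each condition expresses that the local invariants of this class add up to zero.

In \S2 we construct the Brauer class and prove Theorem~\ref{thm:plus}. Theorems~\ref{thm:15} and \ref{thm:31} are proved in \S3. In \S4 we treat two explicit families of primes and deduce Corollary~\ref{cor:density}.

\section{Preliminaries and the case $p\equiv1\bmod16$}

For a field $E$ of characteristic $0$, let $G_E$ be its absolute Galois group. For $a,b\in E^\times$ we write $a\sim b$ if $a/b$ is a square, and $\chi_a:G_E\to\Z/2$ denotes the character of $E(\sqrt a)$. Hilbert symbols $[a,b]\in\Z/2$ are written additively. Galois characters are evaluated on ideals and on local elements through the Artin map. Over a nonarchimedean local field, $\ur$ denotes the unramified character sending Frobenius to $1$, with values in $\Z_2$ or a quotient of it. For $x\in\Z_2^\times$ we put
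\[\ell(x)=\tfrac14\log x\bmod 2,\]
where $\log(-1)=0$. Thus $\ell(x)=[2,x]$, and $\ell(x)=0$ exactly when $x\equiv\pm1\bmod8$.

Our main tool is the following lemma. The construction is a form of the Evens norm \cite{Evens}. Quadratic maps coming from Heisenberg groups are used in a similar way by Poonen and Rains \cite{PR} and by Morgan and Smith \cite{MS}.

\begin{lem}\label{lem:rec}
Let $k=\Q(\sqrt\Delta)$ be a quadratic field, and let $a,b\in k^\times$ satisfy $\Delta\,\N_{k/\Q}(a)\sim-1$ and $\N_{k/\Q}(b)\sim2$ in $\Q$. Let $R=\Z/2^n$ with $1\le n\le3$, and put
\[\theta=(-1)^{\chi_a}5^{\chi_b}:G_k\to R^\times.\]
For every $\xi\in H^1(k,R(\theta))$ there is a class $Q\in H^2(\Q,\mu_{2^n})$ with the following localizations.
\begin{enumerate}
\item If a place $v$ splits in $k$ into $w,w'$, then $\theta_w\theta_{w'}$ is the cyclotomic character of $\Q_v$ modulo $2^n$, and $Q_v=\pm\,\xi_w\cup\xi_{w'}$.
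\item If $w$ is the only place above $v$, and $\xi_w$ becomes trivial modulo an ideal $I\subset R$ with $I^2=0$, then $Q_v=0$.
\item If $k$, $\theta$ and $\xi$ are unramified above the prime $v$, then $Q_v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H$ be the set $R^3$ with the group law
\[(x_1,y_1,z_1)(x_2,y_2,z_2)=(x_1+x_2,\ y_1+y_2,\ z_1+z_2+x_1y_2).\]
The monomial matrices in $\mathrm{GL}_2(R)$ act on $\mathcal H$ by automorphisms, through
\[\begin{pmatrix}r&0\\0&s\end{pmatrix}(x,y,z)=(rx,sy,rsz),\qquad \begin{pmatrix}0&1\\1&0\end{pmatrix}(x,y,z)=(y,x,xy-z).\]
The action on the centre is by the determinant. The group $G_\Q$ acts on $V=\mathrm{Ind}_k^\Q R(\theta)=R^2$ by monomial matrices, with determinant
\[(-1)^{\chi_{\Delta\N(a)}}5^{\chi_{\N(b)}}=(-1)^{\chi_{-1}}5^{\chi_2}.\]
This is the cyclotomic character modulo $2^n$. So we have a central extension of $G_\Q$-groups
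\[1\to\mu_{2^n}\to\mathcal H\to V\to1.\]
By Shapiro's lemma we regard $\xi$ as an element of $H^1(\Q,V)$. Let $Q$ be its image under the connecting map.

In (1), the local cocycle $(\xi_w,\xi_{w'})$ lifts to the cochain $(\xi_w,\xi_{w'},0)$, whose coboundary is the cup product. In (2), the local class comes from $H^1(\Q_v,IV)$, and $(x,y)\mapsto(x,y,0)$ is an equivariant homomorphism $IV\to\mathcal H$. In (3), $Q_v$ is inflated from $H^2(\widehat\Z,\mu_{2^n})=0$.
\end{proof}

We will use this together with the relation $\sum_v\inv_v(Q)=0$. All invariants that occur will lie in $\frac12\Z/\Z$, so signs play no role.

\medskip
We next set up genus theory for both cases at once. Let $p\equiv\pm1\bmod16$, and put $d=\sqrt{\pm p}$ with the same sign, $k=\Q(d)$ and $\fp=(d)$. The class number $h$ of $k$ is odd and equals the narrow class number. We denote conjugation in $k$ by a prime. We have $2\co_k=\fq\fq'$, both completions are $\Q_2$, and we label them so that
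\[d\equiv1\bmod8\ \text{ at }\fq,\qquad d\equiv-1\bmod8\ \text{ at }\fq'.\]

\emph{Case A: $p\equiv1\bmod16$ and $\leg2p_4=1$.} Let $\infty$ and $\infty'$ be the real places of $k$ where $d>0$ and $d<0$. Let $\epsilon$ be the fundamental unit, with $\epsilon>1$ at $\infty$. It has norm $-1$, and the real field $F$ equals $k(\sqrt{\epsilon d})$ (see \cite{Monsky}). Since $2$ splits completely in $F$,
\begin{equation}\label{eq:eps}
\epsilon\sim d\sim1\ \text{ at }\fq\text{ and }\infty,\qquad \epsilon\sim d\sim-1\ \text{ at }\fq'\text{ and }\infty'.
\end{equation}
We put $D=d$ and $\kappa=\epsilon$.

\emph{Case B: $p\equiv-1\bmod16$.} Let $\alpha$ be the generator of $\fq^h$ with $\alpha\equiv1\bmod4$ at $\fq'$. We put $D=2d$ and $\kappa=\alpha$.

In both cases let $M=k(\sqrt D)$, and denote conjugation in $M/k$ by a bar. In Case A we have $M=K$, and the ramified primes of $M/k$ are $\fp,\fq'$. In Case B they are $\fp,\fq,\fq'$. The prime of $M$ above a ramified prime is denoted by the corresponding capital letter. Let $A$ be the $2$-part of the \emph{narrow} class group of $M$, written additively. The class of an ideal in $A$ means the $2$-component of its narrow class.

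\begin{lem}\label{lem:genus}
The group $A$ is cyclic and nontrivial, and conjugation acts on it as $-1$. The class field of $A/2A$ is $M(\sqrt\kappa)$, and $A[2]$ is generated by the ramified primes.
\end{lem}

\begin{proof}
Conjugation acts as $-1$ because the narrow class number of $k$ is odd. So a quadratic extension of $M$ that is unramified at all finite primes is Galois over $k$. It is not cyclic over $k$, as one sees from the inertia group at $\fp$. Hence it is $M(\sqrt b)$ for some $b\in k^\times$ of even valuation at $\fp$. Such a field is unramified at all finite primes exactly when $b$ has even valuation at all odd primes and lies in $\langle5,D\rangle$ modulo squares at $\fq$ and at $\fq'$.

In Case A this forces $b\in\langle-1,\epsilon\rangle$ modulo squares, and by \eqref{eq:eps} the only nontrivial solution is $\epsilon$. In Case B it forces $b\in\langle-1,\alpha,\alpha'\rangle$. Modulo squares and $5$, these three generators have the images $(-1,-1)$, $(2,1)$, $(1,2)$ at $(\fq,\fq')$, and $D$ has the image $(2,-2)$. So the only nontrivial solution is $\alpha$.

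Finally let $\fa$ represent an element of $A[2]$. Then $\fa/\bar\fa=(x)$ with $x$ totally positive, and $x\bar x$ is a totally positive unit of $k$. In Case B it is $1$, since $-1$ is not a norm at $\fp$. In Case A it is some $\epsilon^{2j}$, and we divide $x$ by $\epsilon^j$, which is totally positive in $K$. Now $x=y/\bar y$ with $y$ totally positive; in Case A take $y=1+x$. The ideal $\fa/(y)$ is invariant, so it is a product of ramified primes and an ideal of $k$.
\end{proof}

If $2^n$ divides $|A|$, let $H_n$ be the class field of $A/2^nA$. Then
\[\Gal(H_n/k)\cong\Z/2^n\rtimes\{\pm1\}.\]
We choose these isomorphisms compatibly, and so that $(0,-1)$ generates an inertia group at $\fp$. Write the resulting homomorphism on $G_k$ as $(\xi_n,\psi)$. Then $\psi=(-1)^{\chi_D}$, the map $\xi_n$ is a cocycle with values in $\Z/2^n(\psi)$, and $\xi_1=\chi_\kappa$. On $G_M$, the map $\xi_n$ is a character of $A$ of order $2^n$.

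For a ramified prime $\fr=\fR^2$, define $e_n(\fr)\in\Z/2$ by $\xi_n(\fR)=2^{n-1}e_n(\fr)$. By Lemma~\ref{lem:genus},
\begin{equation}\label{eq:next}
2^{n+1}\text{ divides }|A|\iff e_n(\fr)=0\text{ for every ramified prime }\fr.
\end{equation}
Suppose that $\chi_\kappa$ is unramified at $\fr$. Then $\xi_n$ is even on the inertia group, so we can make it vanish there by subtracting a coboundary. The decomposition group is generated by inertia and the Frobenius of $\fR$. Hence
\begin{equation}\label{eq:local}
\xi_{n,\fr}=2^{n-1}e_n(\fr)\,\ur\quad\text{in }H^1(k_\fr,\Z/2^n(\psi)).
\end{equation}
This applies to $\fr=\fp$ in both cases, and to $\fr=\fq'$ in Case B. Note also that $a=D$ satisfies the hypothesis of Lemma~\ref{lem:rec} in both cases.

\begin{lem}\label{lem:xi2}
Suppose that $4$ divides $|A|$. Let $\Psi:G_k\to\Z/4$ be a character whose reduction modulo $2$ is $\chi_b$, where $M(\sqrt b)=H_1$. Let $\omega\in M^\times$ satisfy $\omega\bar\omega\sim b$ in $k$. Then $\xi_2=\Psi+2\chi_{t\omega}$ on $G_M$ for some $t\in k^\times$.
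\end{lem}

\begin{proof}
On $G_M$ we have $\xi_2-\Psi=2\chi_\varrho$ for some $\varrho\in M^\times$. Apply corestriction to $k$. The corestriction of $\xi_2|_{G_M}$ is a character of the narrow class group of $k$, so it vanishes. The corestriction of $\Psi|_{G_M}$ is $2\Psi=2\chi_b$. Hence $\varrho\bar\varrho\sim b$. So $\varrho\omega$ has square norm, and $\varrho\omega\sim t\in k^\times$ by Hilbert's Theorem 90.
\end{proof}

For the rest of this section we are in Case A. By (ii) of the introduction $4\mid h_K$, so $H_2$ exists and is unramified over $K$ at the real places too. Since $\fP=(\sqrt[4]p)$ is principal, $e_2(\fp)=0$. The prime $\fq$ splits completely in $H_1=KF$. We define $e,m\in\Z/2$ by
\[e=e_2(\fq'),\qquad \xi_{2,\fq}=2m\,\ur.\]
By \eqref{eq:next}, $8$ divides $|A|$ if and only if $e=0$.

Let $\tau$ generate $\Gal(F/\Q)$. The class number of $F$ is odd, because $F/\Q$ is a Galois $2$-extension in which only one prime ramifies \cite[Theorem 10.4]{Washington}.

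\begin{prop}\label{prop:trace}
Let $\eta$ be a unit of $F$ of norm $-1$. Then $e=0$ if and only if $\Tr_{F/\Q}(\eta)\equiv\pm2\bmod16$.
\end{prop}

\begin{proof}
The extension $H_2/k$ is dihedral of degree $8$ and cyclic over $K$. So $H_2=F(\sqrt\epsilon,\sqrt\mu)$ for some $\mu\in F^\times$ with $\mu^{1+\tau^2}\sim\epsilon$ in $F$. The extension $H_2/F$ is unramified at the odd primes and above $\fq$. Above $\fq'$ its completions lie in $\Q_2(\sqrt{-1},\sqrt5)$. Thus $\mu$ has even valuation everywhere, and we may take $\mu$ to be a unit.

Fix an embedding $F\to\Q_2$ above $\fq'$, and let $\mu_j$ be the image of $\mu^{\tau^j}$. Then $\mu_0,\mu_2$ are the images of $\mu$ above $\fq'$, and $\mu_1,\mu_3$ are its images above $\fq$. By \eqref{eq:eps}, and since $\fq$ is unramified,
\[\mu_0\mu_2\equiv-1\bmod8,\qquad\mu_1\mu_3\equiv1\bmod8,\qquad\mu_1\equiv1\bmod4.\]
So $\N_{F/\Q}(\mu)=-1$, and we may choose the embedding so that $\mu_0\equiv-1\bmod4$. Since $K_{\fQ'}=\Q_2(\sqrt{-1})$, the definitions of $e$ and $m$ give
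\begin{equation}\label{eq:em}
e=\ell(\mu_0)=\ell(\mu_2),\qquad m=\ell(\mu_1)=\ell(\mu_3).
\end{equation}
Write $\mu_0=-(1+4a_0)$, and $\mu_j=1+4a_j$ for $j=1,2,3$. From $\prod_j(1+4a_j)=1$ we get $\sum_ja_j\equiv0\bmod4$. Therefore
\[\Tr_{F/\Q}(\mu)=2+4\sum_ja_j-8a_0\equiv2+8e\bmod16.\]
This remains true when $\mu$ is multiplied by the square of a unit.

The group $\co_F^\times/\co_F^{\times2}$ has order $16$. The only minimal ideal of $\F_2[\tau]/(\tau^4-1)$ is generated by the norm, and the norm does not kill $\mu$. So this group is free of rank one on $\mu$, and its eight classes of norm $-1$ are the $\pm\mu^{\tau^j}$. Hence $\Tr_{F/\Q}(\eta)\equiv\pm(2+8e)\bmod16$.
\end{proof}

Let $\lambda=\ell(\sqrt\epsilon)$, where the square root is taken in $k_\fq=\Q_2$. Since $\leg2p_4=1$, we can define $C\in\Z/2$ by $(-4)^{(p-1)/16}\equiv(-1)^C\bmod p$.

\begin{lem}\label{lem:octic}
We have $e+m+\lambda=C$.
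\end{lem}

\begin{proof}
Let $F_8$ be the subfield of degree $8$ of $\Q(\zeta_p)$. The element $r=\sqrt{\epsilon d}$ generates the prime of $F$ above $p$, which is the only prime ramified in $F_8/F$. So $F_8=F(\sqrt{r\upsilon})$ for a unit $\upsilon$. As $F_8/\Q$ is Galois,
\[\upsilon^{1+\tau}\sim r^{\tau-1}=\pm\epsilon^{-1}.\]
We have $\epsilon\sim\mu^{1+\tau^2}$ and $-\epsilon\sim\mu^{\tau+\tau^3}$. Solving in the free module generated by $\mu$, we find $\upsilon\sim\mu^{\tau^j+\tau^{j+1}}$ for some $j$.

Embed $F$ in $\Q_2$ above $\fq$. By \eqref{eq:em}, $\ell(\upsilon)=e+m$. Also $\ell(r)=\lambda+\frac1{16}\log p=\lambda+\frac{p-1}{16}$ in $\Z/2$. Finally $r\upsilon\equiv1\bmod4$, and $r\upsilon\equiv1\bmod8$ exactly when $2$ splits completely in $F_8$. Hence
\[2^{\frac{p-1}8}\equiv(-1)^{\ell(r\upsilon)}=(-1)^{e+m+\lambda+\frac{p-1}{16}}\bmod p,\]
which is the assertion.
\end{proof}

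\begin{prop}\label{prop:real}
Suppose that $e=0$. Then $H_3/K$ is unramified at the real places if and only if $m+\lambda=0$.
\end{prop}

\begin{proof}
Define $s\in\Z/2$ by $\xi_{3,\infty}=4s\chi_{-1}$. The two real places of $K$ lie above $\infty$, and they are unramified in $H_3$ exactly when $s=0$. We prove that $s=m+\lambda$.

\emph{Step 1: the twisting character.} Let $\pi$ be a totally positive generator of $\fq^h$. By \eqref{eq:eps}, the product formula for $[\pi,\epsilon d]$ shows that $\pi$ is a square at $\fp$. Likewise $[\pi,\epsilon]$ vanishes away from $\fq'$, hence everywhere, so $\pi\equiv1\bmod4$ at $\fq'$. Lemma~\ref{lem:rec} with $(a,b)=(d,\pi)$, $n=1$ and $\xi=\chi_\pi$ gives $[\pi_\fq,\pi_{\fq'}]=0$ over $\Q_2$. Since $\pi_\fq$ has odd valuation, this excludes $\pi_{\fq'}\sim5$. As $\pi\pi'=2^h$, we obtain
\[\pi\sim1\ \text{ at }\fq',\qquad\pi\sim2\ \text{ at }\fq.\]

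Since $[\pi,\epsilon]$ vanishes everywhere, $\chi_\pi\cup\chi_\epsilon=0$. So there is a continuous map $\nu:G_k\to\Z/2$ with
\begin{equation}\label{eq:nu}
\nu(g_1g_2)=\nu(g_1)+\nu(g_2)+\chi_\pi(g_1)\chi_\epsilon(g_2).
\end{equation}
As $h$ is odd, any finite set of odd primes is the set of odd ramified primes of some quadratic character of $k$. Adding such a character, we may assume that $\nu$ vanishes on inertia at all odd primes. For $w\in\{\infty,\fq,\fq'\}$, one of $\chi_\pi,\chi_\epsilon$ is trivial at $w$. Hence $\nu_w=\chi_{b_w}$ for some $b_w\in k_w^\times$.

\emph{Step 2: a product formula over $E=k(\sqrt\epsilon)$.} On $G_E$ the map $\nu$ is a character $\chi_\beta$, and by \eqref{eq:nu} its conjugate over $k$ is $\chi_\beta+\chi_\pi$. We add up the symbols $[\beta,\sqrt\epsilon]$ over the places of $E$. The odd primes and the complex place contribute $0$. At the two places above $\infty$ we have $\beta\sim b_\infty$, so together they contribute $[b_\infty,-1]$. At the two places above $\fq$ we have $\beta\sim b_\fq$ and $\beta\sim2b_\fq$, so they contribute
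\[[b_\fq,\sqrt\epsilon]+[2b_\fq,-\sqrt\epsilon]=[b_\fq,-1]+\lambda.\]
The place above $\fq'$ contributes $[b_{\fq'},\N_{E/k}\sqrt\epsilon]=[b_{\fq'},-\epsilon]=0$. Therefore
\begin{equation}\label{eq:b}
[b_\infty,-1]+[b_\fq,-1]=\lambda.
\end{equation}

\emph{Step 3: the Brauer class.} By \eqref{eq:nu} and $\xi_1=\chi_\epsilon$, the map $\tilde\xi=\xi_3+4\nu$ is a cocycle with values in $\Z/8(\theta)$, where $\theta=\psi\cdot5^{\chi_\pi}$. Let $Q$ be the class given by Lemma~\ref{lem:rec}. It vanishes outside $2,p,\infty$. It vanishes at $p$ as well, because $\tilde\xi\equiv\xi_2\bmod4$ and $\xi_{2,\fp}=0$ by \eqref{eq:local}.

At infinity, $\tilde\xi_\infty=4(s\chi_{-1}+\chi_{b_\infty})$ and $\tilde\xi_{\infty'}\equiv\chi_{-1}\bmod2$. So
\[\inv_\infty(Q)=\tfrac12\bigl(s+[b_\infty,-1]\bigr).\]
At $2$ we have $\tilde\xi_\fq=2\rho$, where $\rho=\tilde m\,\ur+2\chi_{b_\fq}$ is a character with values in $\Z/4$ and $\tilde m\equiv m\bmod2$. Hence $Q_2=\pm\rho\cup\xi_{2,\fq'}$. The class $\xi_{2,\fq'}\in H^1(\Q_2,\mu_4)$ is nonzero, since it reduces to $\chi_{-1}$. It becomes trivial over $\Q_2(i)$, since $e=0$. The only such class is the Kummer class of $-4=(1+i)^4$. So
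\[\inv_2(Q)=\tfrac14\rho(-4)=\tfrac12\bigl(m+[b_\fq,-1]\bigr).\]
The two invariants add up to zero, and \eqref{eq:b} gives $s=m+\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
If $8\mid h_K$, then $\leg2p_4=1$ by (ii). If $(-4)^{(p-1)/16}\equiv1\bmod p$, we get the same conclusion by squaring. So we may assume that we are in Case A. Then $8\mid h_K$ if and only if $H_3$ exists and is unramified over $K$ at the real places. By Proposition~\ref{prop:real} this means $e=0$ and $m+\lambda=0$. By Lemma~\ref{lem:octic} it means $e=0$ and $C=0$. Proposition~\ref{prop:trace} now gives the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:15} and Theorem~\ref{thm:31}}

Throughout this section we are in Case B, so $k=\Q(\sqrt{-p})$ and $M=k(\sqrt{2d})=\Q(\sqrt[4]{-4p})$. The prime $2$ splits in $k$ but not in $\Q(\sqrt p)$, so we first replace $K$ by $M$. The argument is the usual comparison of regulators in a dihedral extension.

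\begin{lem}\label{lem:KM}
The $2$-part of $h_K$ equals $|A|$.
\end{lem}

\begin{proof}
Put $\varpi=\sqrt[4]p$, $k^+=\Q(\sqrt p)$ and $L=K(i)$, and identify $M$ with $\Q((1+i)\varpi)\subset L$. Both $\zeta_K/\zeta_{k^+}$ and $\zeta_M/\zeta_k$ are the Artin $L$-function of the two-dimensional irreducible representation of $\Gal(L/\Q)$. These four fields contain no roots of unity other than $\pm1$, and the class numbers of $k$ and $k^+$ are odd. By the class number formula, it suffices to prove the identity of regulators $R_K=R_{k^+}R_M$.

In this proof the bar denotes conjugation in $K/k^+$. The units of $K$ of relative norm $1$ form a group $\langle-1,\eta\rangle$ with $|\eta|>1$. Write $\eta=z/\bar z$. The ramified primes of $K/k^+$ are $(\varpi)$ and the prime $\fT$ above $2$. Replacing $(\eta,z)$ by $(-\eta,z/\varpi)$ if necessary, we have $(z)=\fa\fT^j$ with $j\in\{0,1\}$ and $\fa$ an ideal of $k^+$. Taking norms shows that $\fa^4$ is principal in $k^+$, so $\fa$ is principal. Thus we may assume that $(z)=\fT^j$.

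The map $x\mapsto x/\bar x$ embeds $\co_K^\times/\co_{k^+}^\times$ in $\langle-1,\eta\rangle$, and the image contains $\eta^2$. By the parity of valuations at $(\varpi)$ and $\fT$, the image contains neither $-1$ nor $-\eta$, and it contains $\eta$ exactly when $j=0$. So $\co_{k^+}^\times\langle\eta\rangle$ has index $2^{1-j}$ in $\co_K^\times$. This subgroup has regulator $2R_{k^+}\log|\eta|$. Hence $R_K=2^jR_{k^+}\log|\eta|$.

Let $\eta_1=\N_{L/M}(\eta)$. The non-real conjugates of $\eta$ have absolute value $1$, so $|\eta_1|=|\eta|$ and $\N_{L/K}(\eta_1)=\eta^2$. Units of $M$ have absolute norm $1$, so $\N_{L/K}$ maps $\co_M^\times$ into $\langle-1,\eta\rangle$. Therefore $\langle-1,\eta_1\rangle$ has index $1$ or $2$ in $\co_M^\times$. From $\eta\sim z\bar z$ we get $\eta_1\sim\N_{K/\Q}(z)=\pm2^j$ in $M$. Since $2$ and $-2$ are not squares in $M$, the index is $2^{1-j}$. Hence $R_M=2^j\log|\eta|$.
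\end{proof}

For an ideal $\fa$ of $k$ prime to $\fq$, write $\fa^h=(a)$ and put
\[\Phi(\fa)=\frac1{4h}\log a_\fq\in\Z_2.\]
By class field theory this defines a surjective character $\Phi:G_k\to\Z_2$, unramified outside $\fq$. The only quadratic extension of $k$ unramified outside $\fq$ is $k(\sqrt\alpha)$. So $\Phi\equiv\chi_\alpha\bmod2$.

\begin{lem}\label{lem:Phi}
We have $\Phi(\fp)\equiv\frac{p+1}8\bmod4$. Moreover $\Phi(\fq')-\Phi(\fp)\equiv0$ or $2\bmod4$, according as $(p)=1$ or $-1$.
\end{lem}

\begin{proof}
The first statement follows from $\Phi(\fp)=\frac18\log(-p)$, since $\frac{p+1}8$ is even.

In $p=u^2-2v^2$ both $u$ and $v$ are odd. Replacing $(u,v)$ by $(3u+4v,2u+3v)$ if necessary, we may assume that $u\equiv v\bmod4$. Put
\[g=\frac{u+v}2,\qquad f=-\leg{-1}v(u+2v),\qquad\beta=\frac{f+d}2.\]
Then $g$ is odd, $f\equiv1\bmod4$ and $f^2+p=8g^2$. The integers $\beta$ and $\beta'$ are coprime, their product is $2g^2$, and $\beta$ is a unit at $\fq$. So $(\beta)=\fq'\fg^2$ with $\co_k/\fg=\Z/g$, and $\alpha\sim\pm\beta'$.

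At $\fq$ we have $(f/d)^2=1-8g^2/p\equiv9\bmod64$. Hence $f/d\equiv-3\bmod32$ and $\beta/d\equiv-1\bmod16$. It follows that $-\beta'\equiv1\bmod4$ at $\fq'$, so $\alpha\sim-\beta'$. It also follows that
\[\Phi(\fq')-\Phi(\fp)+2\Phi(\fg)\equiv0\bmod4.\]
Now $\beta'\equiv f\bmod\fg$, and $-f\equiv v^*\bmod g$ with $v^*=\leg{-1}vv$. By quadratic reciprocity,
\[(-1)^{\Phi(\fg)}=\leg{-\beta'}{\fg}_k=\leg{v^*}g=\leg gv=\leg{2u}v.\qedhere\]
\end{proof}

In particular $\Phi(\fp)$ and $\Phi(\fq')$ are even. Thus $\alpha$ is a square at $\fp$ and $\fq'$, and $\alpha\sim2$ at $\fq$. Since $\fP\fQ\fQ'=(\sqrt{2d})$, it is enough to test $\fq$ and $\fq'$ in \eqref{eq:next}. Both $\fQ$ and $\fQ'$ split in $M(\sqrt\alpha)$, so $4$ divides $|A|$. This recovers (iii).

The second half of the next proof is an instance of R\'edei reciprocity, derived from the product formula as in \cite{Stevenhagen}.

\begin{prop}\label{prop:8}
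We have $e_2(\fq')=0$ and $2e_2(\fq)\equiv\Phi(\fp)+\Phi(\fq')\bmod4$. Consequently $8\mid h_K$ if and only if $(p)=1$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:rec} to $\xi_2$, with $(a,b)=(2d,\alpha)$ and $n=2$. The class $Q$ vanishes at $\infty$ because $k$ is imaginary, and at $p$ by \eqref{eq:local}. So it vanishes everywhere except possibly at $2$, and hence also at $2$. On the other hand $\xi_{2,\fq'}=2e_2(\fq')\,\ur$ and $\xi_{2,\fq}\equiv\chi_2\bmod2$. So
\[\inv_2(Q)=\tfrac12e_2(\fq')\,[5,2]=\tfrac12e_2(\fq').\]
Hence $e_2(\fq')=0$.

Let $k_1=k(\sqrt\alpha)$. On $G_{k_1}$ we can write $\xi_2=2\chi_\beta$ and $\Phi\equiv2\chi_\gamma\bmod4$, with $\beta,\gamma\in k_1^\times$. The field $k_1(\sqrt\beta)$ is a non-normal subextension of $H_2/k$, so $\N_{k_1/k}(\beta)\sim2d$ in $k_1$. The field $k_1(\sqrt\gamma)$ is cyclic over $k$, so $\N_{k_1/k}(\gamma)\sim\alpha$ in $k$.

We add up the symbols $[\beta,\gamma]$ over the places of $k_1$. Only the places above $2p$ contribute. At the place above $\fq$ the completion is $\Q_2(\sqrt2)=M_\fQ$. There $\chi_\beta=e_2(\fq)\,\ur$ and $\gamma$ has odd valuation, so the contribution is $e_2(\fq)$. Each $\fr\in\{\fp,\fq'\}$ splits in $k_1$, and $\chi_\gamma=\frac12\Phi(\fr)\,\ur$ at both places above it. Since $2d$ has odd valuation at $\fr$, these two places together contribute $\frac12\Phi(\fr)$. This proves the formula for $e_2(\fq)$. The last assertion follows from \eqref{eq:next} and Lemmas~\ref{lem:KM} and \ref{lem:Phi}.
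\end{proof}

\begin{prop}\label{prop:16}
If $8\mid h_K$, then $e_3(\fq')\equiv\frac{p+1}{16}\bmod2$.
\end{prop}

\begin{proof}
We have $\binom{x+y}2=\binom x2+\binom y2+xy$ and $\xi_3\equiv\Phi\equiv\chi_\alpha\bmod2$. Therefore
\[\tilde\xi=\xi_3+4\binom\Phi2\]
is a cocycle with values in $\Z/8(\theta)$, where $\theta=\psi\cdot5^{\chi_\alpha}$. Let $Q$ be the class given by Lemma~\ref{lem:rec}. It vanishes at $\infty$ and at the primes not dividing $2p$. It vanishes at $p$, because $\tilde\xi\equiv\xi_2\bmod4$ and $e_2(\fp)=0$. Hence $\inv_2(Q)=0$.

At $\fq'$ we have $\theta=\psi$ and $\Phi=\Phi(\fq')\,\ur$ with $\Phi(\fq')$ even. So \eqref{eq:local} gives
\[\tilde\xi_{\fq'}=4\bigl(e_3(\fq')+\tfrac12\Phi(\fq')\bigr)\ur.\]
Since $\tilde\xi_\fq\equiv\chi_2\bmod2$, we find $\inv_2(Q)=\frac12\bigl(e_3(\fq')+\frac12\Phi(\fq')\bigr)$. Thus $2e_3(\fq')\equiv\Phi(\fq')\bmod4$. By Proposition~\ref{prop:8} and Lemma~\ref{lem:Phi}, the hypothesis $8\mid h_K$ gives $\Phi(\fq')\equiv\Phi(\fp)\equiv\frac{p+1}8\bmod4$.
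\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:15}]
If $(p)=-1$, then $4\parallel h_K$ by Proposition~\ref{prop:8}. If $(p)=1$, then $8\mid h_K$, and $e_3(\fq')=1$ by Proposition~\ref{prop:16}. So $8\parallel h_K$ by \eqref{eq:next} and Lemma~\ref{lem:KM}. The group is cyclic by Parry's theorem.
\end{proof}

It remains to compute $e_3(\fq)$. As Leonard and Williams \cite{LW82} do for quadratic fields, we halve the class of $\fQ$ by means of a point on a conic. We allow a little more generality than Theorem~\ref{thm:31} requires, for use in \S4.

\begin{lem}\label{lem:conic}
Let $\alpha_0\sim\alpha$ satisfy $(\alpha_0)=\fq\fc^2$ with $\fc$ integral, and let $c$ generate $\fc^h$. Let $X,Y,Z\in\co_k$ satisfy
\[X^2-2dY^2=\alpha_0Z^2.\]
Suppose that the odd part of $\fc$ divides $X$ and $Y$, and that $Z$ is prime to $2X$. Then $8\mid h_K$ if and only if $\Phi(Z)$ is even. If $Z\equiv1\bmod8$, then
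\[(-1)^{e_3(\fq)}=(-1)^{\Phi(Z)/2}\leg{cX}Z_k.\]
\end{lem}

\begin{proof}
Put $\omega=X+Y\sqrt{2d}$. The ideal $(\omega)/(\fc\fQ)$ is integral, and its relative norm is $(Z)^2$. It is prime to its conjugate, since a common prime factor would divide $Z$ and $2X$. So $(\omega)=\fc\fQ\fA^2$, where $\fA$ is a product of primes split over $k$ and $\N_{M/k}(\fA)=(Z)$. In $A$ we have $[\fQ]=-2[\fA]$. Hence $e_2(\fq)=\xi_1(\fA)\equiv\Phi(Z)\bmod2$. Since $e_2(\fq')=0$, this gives the first assertion.

Let $Z\equiv1\bmod8$. Then $\xi_3$ exists, and $2e_3(\fq)=\xi_2(\fA)$. By Lemma~\ref{lem:xi2}, we have $\xi_2\equiv\Phi+2\chi_{tc\bar\omega}\bmod 4$ on $G_M$ for some $t\in k^\times$. Both $tc\bar\omega$ and $c\bar\omega$ have even valuation at all odd primes of $M$. So $t$ has even valuation outside $2p$. As $2d$ is a square in $M$, we may take $t\in\langle-1,\alpha,\alpha'\rangle$. From $\bar\omega\equiv2X\bmod\fA$ we get
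\[(-1)^{\chi_{tc\bar\omega}(\fA)}=\leg{2tcX}Z_k.\]
Finally $\leg{2t}Z_k=1$, because the conductor of $k(\sqrt{2t})/k$ divides $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:31}]
By Proposition~\ref{prop:8} we may assume that $(p)=1$ and that $8$ divides $|A|$. We first construct a solution.

The ideal class of $\fQ^h$ has order at most $2$, so it equals $-2B$ for some $B\in2A$. Let $H$ be the Hilbert class field of $M$, and let $k_{16}$ be the ray class field of $k$ modulo $16$. Conjugation acts on $A$ as $-1$, so $2A$ lies in the commutator subgroup of $\Gal(H/k)$. Hence $B$ acts trivially on $H\cap Mk_{16}$, which is abelian over $k$. By Chebotarev's theorem, $B$ contains a prime $\fA\nmid2p$ of degree one that splits completely in $Mk_{16}$. Then $\N_{M/k}(\fA)=(Z)$ with $Z\equiv1\bmod16$.

The ideal $\fQ^h\fA^2$ has a generator $X+Y\sqrt{2d}$ in $\co_M=\co_k[\sqrt{2d}]$. Its norm is $\pm\alpha Z^2$. The sign is $+$, because $\alpha$ is a square at $\fp$ and $-1$ is not a norm there. Since $\fA\ne\bar\fA$, the element $X$ is prime to $Z$.

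Now take any solution as in the theorem. Apply Lemma~\ref{lem:conic} with $\alpha_0=\alpha$ and $c=\alpha^{(h-1)/2}$. We have $\Phi(Z)\equiv0\bmod4$ and $\leg\alpha Z_k=1$, so $(-1)^{e_3(\fq)}=\leg XZ_k$. By Proposition~\ref{prop:16}, $e_3(\fq')=0$. The theorem follows from \eqref{eq:next} and Lemma~\ref{lem:KM}.
\end{proof}

\section{Examples and distribution of the primes with $8\mid h_K$}

In Section 4.1 we give two families in which our criteria reduce to congruences. In Section 4.2 we prove Corollary~\ref{cor:density}.

\subsection{Two families of primes}

\begin{prop}\label{prop:famplus}
Let $p=x^4+y^2\equiv1\bmod16$ be a prime with $4\mid x$. Then $4\mid h_K$, and $8\mid h_K$ if and only if $8\mid x$ and $p\equiv1\bmod32$.
\end{prop}

\begin{proof}
Modulo a prime $a^2+256b^2\equiv1\bmod16$, the number $2$ is an eighth power (see \cite{Whiteman}). So we are in Case A, and $C\equiv\frac{p-1}{16}\bmod 2$. It remains to show that $e\equiv x/4\bmod2$.

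Put $\varpi=\sqrt[4]p$. The three factors in $y^2=(\varpi+x)(\varpi-x)(d+x^2)$ are pairwise coprime. So $\varpi+x$ generates the square of an ideal of $K$, and $d-x^2$ generates the square of an ideal of $k$. Comparing signs gives $d-x^2\sim\epsilon$. Thus $\omega=1+x/\varpi$ satisfies $\omega\bar\omega\sim\epsilon d$. As $\omega\equiv1\bmod4$, the character $\chi_\omega$ is unramified at all finite primes other than $\fP$.

Let $\Psi$ be a character of order $4$ of $\Gal(F_8/k)$. By Lemma~\ref{lem:xi2}, $\xi_2=\Psi+2\chi_{t\omega}$ on $G_K$ with $t\in k^\times$. It follows that $K(\sqrt t)/K$ is unramified at the finite primes other than $\fP$. It is unramified at $\fP$ too, because $t\in k$. So $K(\sqrt t)\subset H_1$, and $t$ is a square at $\fQ'$. Also $\Psi(\fQ')=0$, since $2$ splits completely in $F_8$. Hence $e=\chi_\omega(\fQ')$. The residue field at $\fQ'$ is $\F_2$, so $\omega$ is a square there exactly when $x/4$ is even.
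\end{proof}

For example, $4\parallel h_K$ for $p=257$, although $-4$ is a $16$th power modulo $257$. So the trace condition in Theorem~\ref{thm:plus} cannot be dropped. For $p=65537$ we get $8\mid h_K$.

\begin{prop}\label{prop:famminus}
Let $p\equiv-1\bmod16$ be a prime, and suppose that $x^4+py^4=2z^2$ with positive integers $x,y,z$ and $\gcd(x,y)=1$. Then
\[8\mid h_K\iff8\mid z,\qquad\qquad16\mid h_K\iff16\mid z\ \text{ and }\ p\equiv31\bmod32.\]
\end{prop}

\begin{proof}
The integers $x,y$ are odd, and $z=2g$ with $g$ even and prime to $x$. Put $\alpha_0=(x^2-y^2d)/2$. Then $\alpha_0\alpha_0'=2g^2$, $\alpha_0+\alpha_0'=x^2$, and $\alpha_0\equiv1\bmod4$ at $\fq'$. So $(\alpha_0)=\fq\fc^2$ with $\fc\fc'=(g)$, and $\alpha_0\sim\alpha$. Put
\[X=x(2g+\alpha_0),\qquad Y=gy,\qquad Z=x^2+2g=x^2+z.\]
Expanding gives $X^2-2dY^2=\alpha_0Z^2$, and $\fc$ divides $X$ and $Y$. Moreover
\[\N_{k/\Q}(X)=2gx^2(x^2+3g)\equiv2g^2x^2\bmod Z,\]
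so $Z$ is prime to $2X$. Thus Lemma~\ref{lem:conic} applies. Since $Z$ is a rational integer and $Z\equiv1\bmod4$,
\[\leg{cX}Z_k=\leg{\N_{k/\Q}(cX)}Z=\leg{2g}Z=\leg{-x^2}Z=1.\]
We have $\Phi(Z)=\frac14\log Z$. So $8\mid h_K$ exactly when $Z\equiv1\bmod8$, that is, when $8\mid z$. In that case $e_3(\fq)=0$ exactly when $Z\equiv1\bmod16$.

By Theorem~\ref{thm:15} we may now assume that $p\equiv31\bmod32$, so that $e_3(\fq')=0$. Since $2$ is a square modulo every prime factor of $y$, we have $y\equiv\pm1\bmod8$. Then $x^4\equiv y^4\equiv1\bmod32$, so $x^2\equiv1\bmod16$. Thus $Z\equiv1\bmod16$ exactly when $16\mid z$.
\end{proof}

For example, the solutions $(x,y,z)=(1,1,4)$, $(1,1,8)$ and $(1,1,64)$ show that $4\parallel h_K$ for $p=31$, that $8\parallel h_K$ for $p=127$, and that $16\mid h_K$ for $p=8191$. In particular, the bound in Theorem~\ref{thm:15} does not extend to $p\equiv31\bmod32$.

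\subsection{Proof of Corollary~\ref{cor:density}}

Let $p\equiv-1\bmod16$, and let $h(-2p)$ be the class number of $\Q(\sqrt{-2p})$. Leonard and Williams proved that $8\parallel h(-2p)$ if and only if $(-1)^{(p+1)/16}(p)=-1$; see \cite{LW82} and \cite[Theorem 4.2]{LX}. Building on \cite{Milovic}, Li and Xu showed that the primes with $8\parallel h(-2p)$ have relative density $\frac12$ in each of the classes $15$ and $31$ modulo $32$ \cite[Corollary 4.3]{LX}. So each value of $(p)$ occurs with relative density $\frac12$ in each class. Together with Theorem~\ref{thm:15}, this proves (1).

The splitting field of $T^{16}+4$ is $\Q(\zeta_{16},\sqrt[4]{1+i})$. The element $1+i$ is not a square in $\Q(\zeta_{16})$, because $\Q(\sqrt{1+i})$ is not abelian over $\Q$. So the splitting field has degree $32$. By Chebotarev's theorem, for each choice of sign, the primes $p\equiv1\bmod16$ with $(-4)^{(p-1)/16}\equiv\pm1\bmod p$ have density $\frac1{32}$.

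By (i)--(iii), the primes with $4\mid h_K$ are divided into the following five sets. The last column comes from Theorems~\ref{thm:plus}, \ref{thm:15} and \ref{thm:31}.
\[
\begin{array}{l|c|c}
\text{primes}&\text{density}&\ord_2(h_K)\\ \hline
p\equiv1\bmod16,\ (-4)^{(p-1)/16}\equiv-1\bmod p&1/32&2\\
p\equiv1\bmod16,\ (-4)^{(p-1)/16}\equiv1\bmod p&1/32&\ge2\\
p\equiv-1\bmod16,\ (p)=-1&1/16&2\\
p\equiv15\bmod32,\ (p)=1&1/32&3\\
p\equiv31\bmod32,\ (p)=1&1/32&\ge3
\end{array}
\]
All the bounds in (2) follow from this table. \qed

\end{document}
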